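# The minimum number of spanning trees in a regular graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1990 Alon asked for the smallest exponential growth rate $c(d)$ of the number of spanning trees in connected $d$-regular graphs. The answer was known for $d=3$ and $d=4$. We settle all remaining cases by proving that $c(d)=\big((d+1)^{d-2}(d-1)\big)^{1/(d+1)}$. For $d\ge5$ we also determine the minimum number of spanning trees up to a constant factor. When $d$ is even and the order is a large multiple of $d+1$, we find the unique extremal graph. The method also proves a conjecture of Robson.

## 1. Introduction

Graphs are finite and simple, except when we identify vertices. Logarithms are natural. For a connected graph $G$, let $\tau(G)$ be its number of spanning trees and let $\mu(G)=|E(G)|-|V(G)|+1$. For $dn$ even and $n>d$, let $t_d(n)$ be the minimum of $\tau(G)$ over connected $d$-regular graphs on $n$ vertices, and put
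$$c(d)=\liminf_{n\to\infty}t_d(n)^{1/n}.$$
Write $K^-$ for $K_{d+1}$ minus an edge, and set
$$c_d=\tau(K^-)^{1/(d+1)}=\big((d+1)^{d-2}(d-1)\big)^{1/(d+1)}.$$
A *necklace* is the $d$-regular graph obtained by placing copies of $K^-$ in a ring and joining each to the next by one edge.

### Previous results

McKay [4] determined the maximum growth rate. Prompted by a question of Sarnak, Alon [1] studied the minimum. He proved
$$d-O\big(d(\log\log d)^2/\log d\big)\le c(d)\le c_d$$
and asked for the exact value of $c(d)$ for each $d\ge3$.

Kostochka [2] improved the lower bound to $d-O(\log^2d)$ and proved $c(3)=2^{3/4}=c_3$. Sereni and Yilma [8] proved $c(4)=75^{1/5}=c_4$. Xu and Xu [10] record the cases $d\ge5$ as open in 2026. The analogous problem for multigraphs is solved; see [5].

Robson [6] conjectured that $\tau(G)\ge(d+1)^{2\mu(G)/d}$ for every connected graph of maximum degree at most $d$. He proved this for $d=3$ and obtained weaker bounds for $4\le d\le11$. These give, for example, $c(5)>2.74$, whereas $c_5=3.086\ldots$.

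### New results

**Theorem 1.** Let $d\ge5$. Every connected $d$-regular graph $G$ on $n$ vertices satisfies
$$\tau(G)\ge\frac{d+1}{d-1}\,c_d^{\,n}.$$
Together with [1, 2, 8], this gives $c(d)=c_d$ for every $d\ge3$.

**Theorem 2.** Fix $d\ge5$. Then $t_d(n)=\Theta(c_d^n)$ if $d$ is odd, and $t_d(n)=\Theta(nc_d^n)$ if $d$ is even. If $d$ is even and $n$ is a sufficiently large multiple of $d+1$, then
$$t_d(n)=\frac{n}{d-1}\,c_d^{\,n},$$
and the necklace is the only extremal graph.

We also prove two sharp inequalities for graphs of bounded degree. The first is Robson's conjecture. The second implies Theorem 1.

**Theorem 3.** Let $d\ge2$. Every connected graph $G$ of maximum degree at most $d$ satisfies $\tau(G)\ge(d+1)^{2\mu(G)/d}$.

**Theorem 4.** Let $d\ge5$ and $\gamma=c_d^{2/(d-2)}$. If $G$ is connected, has maximum degree at most $d$, and is not $d$-regular, then $\tau(G)\ge\gamma^{\mu(G)}$. Equality holds if and only if every block of $G$ is $K_2$ or $K^-$.

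### Method

Our step-by-step comparison with the clique loosely echoes the argument by which Wilson [9] showed that cliques minimize the number of copies of a fixed tree at large average degree. He exposes vertices greedily, applies the entropy chain rule, and compares each term with its value in $K_{d+1}$. The errors vanish on complete configurations, and elsewhere they are paid for by gains from missing edges.

Our chain rule writes $\log\tau(G)$ as a sum of logarithms of effective conductances. This is the entropy chain rule for the Gaussian free field. We use a telescoping potential that is exact on cliques, in the spirit of Sah, Sawhney, Stoner and Zhao [7]. Showing that no step loses against the clique gives Theorem 3. Measuring the gains from missing edges gives Theorem 4. The use of $\mu$ as the parameter follows [2, 6, 8].

### Notation and standard facts

Throughout, $N=d+1$, and $G$ is connected, has $n$ vertices, and has maximum degree at most $d$. Put
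$$\operatorname{def}(v)=d-\deg v,\qquad D=\sum_v\operatorname{def}(v),\qquad T=n-N+D.$$
Note that $D\equiv dn\pmod 2$.

Every edge has unit resistance, and $R_G$ denotes effective resistance. We write $G/S$ for the multigraph obtained by identifying the vertices of $S$. We use Rayleigh monotonicity, the Thomson and Dirichlet principles, and the following consequences of Kirchhoff's theorem (see [3, Chapters 2 and 4]):
$$\tau(G-xy)=(1-R_G(x,y))\,\tau(G),\qquad \tau(G+xy)=(1+R_G(x,y))\,\tau(G),$$
$$\tau(G/S)=C(v,S)\,\tau(G/(S\cup\{v\})).\tag{1}$$
Here $C(v,S)$ is the effective conductance between $v\notin S$ and the nonempty set $S$.

For distinct $x,y$, the function equal to $1$ at $x$, to $-1$ at $y$, and to $0$ elsewhere has energy at most $2N$. Hence
$$R_G(x,y)\ge2/N.\tag{2}$$

## 2. Greedy exposure and Robson's conjecture

In this section $d\ge2$. For $j\ge1$ define
$$a_j=\int_0^\infty\frac{dt}{(t+j)(t+N)},\qquad \Delta_j=a_j-a_{j+1},\qquad q_j=\frac j{j+1}.$$
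Thus $(N-j)a_j=\log(N/j)$, and in particular $da_1=\log N$. Set $a_0=2a_1$.

Since $\Delta_j=\int_0^\infty\frac{dt}{(t+j)(t+j+1)(t+N)}$, bounding $1/(t+N)$ by $1/N$ in the difference of two such integrals gives
$$0\le\Delta_\kappa-\Delta_j\le\frac1N\log\frac{q_j}{q_\kappa}\qquad(1\le\kappa\le j).\tag{3}$$

Choose a root $r$, declare it exposed, and expose the other vertices one at a time. Let $S$ be the current exposed set. For $x\notin S$, let $b(x)$ be the number of neighbours of $x$ in $S$. Call $x$ *seen* if $b(x)\ge1$ and *unseen* if $b(x)=0$. Exposed vertices are neither seen nor unseen.

For the step that exposes $v$, define the following quantities just before the step:

- $k=b(v)$ and $C=C(v,S)$;
- $y$ is the number of seen neighbours of $v$, and $j_1,\dots,j_y$ are their $b$-values;
- $z=d-k-y$, which is the number of unseen neighbours of $v$ plus $\operatorname{def}(v)$.

The *defect* of the step is $u=z$ if $k\ge1$, and $u=z+1$ if $k=0$. Its *surplus* is
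$$\sigma=\log\frac CN+a_k+\sum_{i=1}^y\Delta_{j_i}+za_1.$$
In $K_{d+1}$ every step has $u=\sigma=0$.

**Lemma 5.** For every root and every order of exposure,
$$\sum\sigma=\log\tau(G)-2a_1\mu(G),\qquad \sum u=T.$$

*Proof.* By (1), $\sum\log C=\log\tau(G)$. Consider the potential
$$\sum_{x\notin S}\big(a_{b(x)}+a_1\operatorname{def}(x)\big).$$
It starts at $a_1(2n-2-d+D)$ and ends at $0$. A step decreases it by $a_k+\sum_i\Delta_{j_i}+za_1$. The first identity now follows from $\log N=da_1$ and $2\mu=(d-2)n-D+2$.

The sum of the defects counts each initially unseen vertex once, together with the deficiency of every non-root vertex. It therefore equals $(n-1-\deg r)+(D-\operatorname{def}(r))=T$. ∎

A *greedy step* exposes a seen vertex whose $b$-value is smallest among the seen vertices. Since $G$ is connected, a greedy step is available until the process ends. A *jump* exposes an unseen vertex with $y\ge1$. Its defect is $u=N-y$.

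Define
$$f(u)=\log(1-u/N)+ua_2.$$
This function is strictly concave, and $f(0)=f(d-1)=0$.

**Lemma 6.** A greedy step has $\sigma\ge f(u)$. A jump has $\sigma\ge f(u)+2\Delta_1$.

*Proof.* Keeping only the paths of length at most two from $v$ to $S$ gives $C\ge k+\sum_i q_{j_i}$.

Put $\kappa=\max(k,1)$. For both kinds of step, $j_i\ge\kappa$ for all $i$. Also $q_\kappa/(k+yq_\kappa)\ge1/N$, since this ratio is $1/(k+1+y)$ for $k\ge1$ and $1/y$ for $k=0$. Concavity of the logarithm and (3) give
$$\log\frac{k+\sum_i q_{j_i}}{k+yq_\kappa}\ge\frac{q_\kappa}{k+yq_\kappa}\sum_i\log\frac{q_{j_i}}{q_\kappa}\ge\sum_i(\Delta_\kappa-\Delta_{j_i}).$$
Consequently
$$\sigma\ge\log\frac{k+yq_\kappa}{N}+a_k+y\Delta_\kappa+za_1.\tag{4}$$

If $k\ge1$, then $k+yq_k=q_k(N-u)$, and
$$\log q_k+a_k+(d-k)\Delta_k=\log q_k+(N-k)a_k-(N-k-1)a_{k+1}=0.$$
So the right side of (4) equals $f(u)+u(\Delta_1-\Delta_k)\ge f(u)$.

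If $k=0$, the right side of (4) equals $\log(y/2)-ya_2+2a_1=f(u)+2\Delta_1$. ∎

**Proof of Theorem 3.** Use only greedy steps. Each has $0\le u\le d-1$, so $\sigma\ge f(u)\ge0$. Lemma 5 gives $\log\tau(G)\ge2a_1\mu(G)$, as required. ∎

## 3. Constants

From now on $d\ge5$. Put
$$\omega=2a_1-\log\frac{N}{N-2},\qquad \varepsilon=\frac\omega N,\qquad \eta=\frac{d-1}{d-2}\,\varepsilon.$$
Then $\log\gamma=2a_1+2\varepsilon/(d-2)$. Define
$$X(G)=\log\tau(G)-\mu(G)\log\gamma.$$
This quantity is additive over blocks, and $X(K_2)=X(K^-)=0$.

The *gain* of a step is $g=\sigma-\varepsilon u$. Since $2\mu=(d-2)T+(d-1)(d-D)$, Lemma 5 yields
$$X(G)=\sum g-(d-D)\eta.\tag{5}$$

Let $h(u)=f(u)-\varepsilon u$. This is strictly concave, with $h(0)=0$. By Lemma 6, a greedy step gains at least $h(u)$ and a jump gains at least $h(u)+2\Delta_1$. The definitions also give
$$h(2)+2\Delta_1=(d-2)\eta.\tag{6}$$

Finally, for $\lambda>1$ put
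$$M(\lambda)=-\log(1-1/\lambda)-a_1+\Delta_{d-1}-(d-2)\varepsilon.$$

**Lemma 7.** The following hold.

1. $0<\eta<1/(2N)$ and $\gamma<2+2/N$.
2. $h(d-3)>0$ and $h(d-3)\ge h(2)-\eta/2$.
3. If $d=6$, then $h(2)>h(3)>\eta$ and $M(\gamma)>4\eta$.
4. If $d\ge7$, then $h(2)>2\eta$ and $M(\gamma)>(d-1)\eta$.

*Proof.* For $d\le10$, substitution gives the following values, rounded to four decimal places. They imply all the claims in this range.

| $d$ | $\omega$ | $\eta$ | $\log\gamma$ | $h(2)$ | $h(d-3)$ | $M(\gamma)$ |
|---|---|---|---|---|---|---|
| 5 | .3112 | .0692 | .7513 | .0401 | .0401 | .1446 |
| 6 | .3122 | .0557 | .6709 | .0754 | .0583 | .2273 |
| 7 | .3064 | .0460 | .6094 | .0978 | .0778 | .3062 |
| 8 | .2980 | .0386 | .5603 | .1122 | .0979 | .3809 |
| 9 | .2885 | .0330 | .5199 | .1215 | .1177 | .4512 |
| 10 | .2789 | .0285 | .4859 | .1275 | .1368 | .5172 |

Let $d\ge11$. We have $\omega\ge2\log N/d-2/(d-1)>0$. As a function of $d$, $\omega$ has derivative
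$$\frac2{d(d+1)}+\frac2{d^2-1}-\frac{2\log(d+1)}{d^2},$$
which is negative for $d\ge7$. Thus $\omega$, $a_1$ and $\log\gamma$ all decrease in that range. Hence $\omega<0.28$, $a_1<0.24$ and $\log\gamma<0.486$. Part 1 follows.

Since $(d-2)\varepsilon+(d-1)\eta<2\omega$,
$$M(\gamma)-(d-1)\eta>0.95-0.24-0.56>0.$$
Also
$$Nf(2)\ge2\big(\log(N/2)-1\big)>1.5>5\omega>N(2\varepsilon+2\eta).$$
These two inequalities prove part 4.

For part 2 it now suffices to show that the following is positive:
$$h(d-3)-h(2)=\log2-\Big(4a_2-\log\frac N{N-2}\Big)-(d-5)\varepsilon.$$
The expression in large parentheses is less than $0.535$ at $N=12$. Its derivative in $N$ is $\frac6{N(N-2)}-\frac{4\log(N/2)}{(N-2)^2}$, which is negative for $N\ge12$.

Put $x=d-5$. We have $\omega\le2(\log N-1)/d$, and the tangent to the logarithm at $16$ gives $\log N-1\le1.15+x/16$. Hence
$$(d-5)\varepsilon\le\frac{2.3+x/8}{x+11+30/x}\le0.15.$$
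The last inequality is equivalent to $x/40+4.5/x\ge0.65$, which follows from AM–GM. Since $\log2>0.685$, we are done. ∎

Fix $\lambda\in(\gamma,\,2+2/N)$ so close to $\gamma$ that parts 3 and 4 hold with $M:=M(\lambda)$ in place of $M(\gamma)$, and that $M>0.144$ if $d=5$.

By concavity and part 2,
$$h(u)\ge\frac{u\,h(d-3)}{d-3}\quad(0\le u\le d-3),\qquad h(u)\ge h(2)-\frac\eta2\quad(2\le u\le d-3).\tag{7}$$

## 4. Irreducible graphs

Call a greedy step *large* if $u\ge d-2$. These are the only greedy steps whose gain can be negative. We control them by restricting to graphs in which no edge deletion is profitable.

Call $G$ *irreducible* if it is 2-connected, has at least three vertices, and satisfies
$$\tau(G)\le\lambda^{|F|}\,\tau(G-F)$$
for every set $F$ of one or two edges such that $G-F$ is connected.

**Lemma 8.** In an irreducible graph, every large step gains at least $M$. A large step with $u=d-1$ gains at least $M+a_2-\varepsilon$.

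*Proof.* First, the minimum degree is at least three. Indeed, if $v$ had only the neighbours $x,x'$, then (2) would give
$$\tau(G)/\tau(G-vx)=2+R_{G-v}(x,x')>\lambda.$$

A large step has $(k,y)\in\{(1,0),(1,1),(2,0)\}$. Let $F$ consist of the $k$ edges from $v$ to $S$. The graph $G-F$ is connected, because $G-v$ is connected and $v$ has an edge outside $F$.

Delete the edges of $F$ one at a time. Each deletion multiplies $\tau$ by one minus an effective resistance, and identifying $S$ can only decrease that resistance. Together with (1), this gives
$$\lambda^{-k}\le\frac{\tau(G-F)}{\tau(G)}\le\frac{\tau((G-F)/S)}{\tau(G/S)}=\frac{C-k}{C}.$$
Thus $C\ge k/(1-\lambda^{-k})$. We treat the three types in turn.

If $(k,y)=(1,1)$, then $j_1\le d-1$, so $g=\log C-a_1+\Delta_{j_1}-(d-2)\varepsilon\ge M$.

If $(k,y)=(1,0)$, then $g=\log C-(d-1)\varepsilon\ge M+a_2-\varepsilon$. Here $a_2>\varepsilon$ because $h(1)>0$.

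If $(k,y)=(2,0)$, then
$$g=\log C-a_1-\Delta_1-(d-2)\varepsilon\ge M+\log\frac{2\lambda}{\lambda+1}-2\Delta_1.$$
Using $\lambda>e^{2a_1}$ and $a_1<0.36$, we get
$$\log\frac{2\lambda}{\lambda+1}\ge a_1-\log\cosh a_1\ge a_1-\frac{a_1^2}2\ge\frac{0.82\log6}{d}>\frac{2\log2}d\ge2\Delta_1.$$
So again $g\ge M$. ∎

By (7) and Lemma 8, there is $\delta_0=\delta_0(d)>0$ such that every greedy step in an irreducible graph gains at least $\delta_0u$. By (5), every irreducible graph therefore satisfies
$$X(G)\ge\delta_0T-(d-D)\eta.\tag{8}$$

**Proposition 9.** If $G$ is irreducible, is not $d$-regular, and is not $K^-$, then $X(G)>0$.

*Proof.* If $D\ge d$, then $T>0$ and (8) applies. So assume $1\le D\le d-1$. Then $n\ge N$, since otherwise $D\ge n(N-n)\ge d$. By (5), we must find an exposure with
$$\sum g>(d-D)\eta.$$

Unless stated otherwise, take a root $r$ of minimum degree. Then $\deg r\le d-1$, so some vertex is initially unseen. Every non-root vertex has deficiency at most $D/2$. All steps used below have nonnegative gain.

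**Case 1: $T\le d-3$.**

Among the non-neighbours of $r$, choose $w$ with the fewest neighbours in the neighbourhood $\Gamma(r)$. Let $y$ be this number, and let $t$ be the number of unseen neighbours of $w$. Expose $w$ first and then continue greedily. The first step has defect
$$u=N-y=1+t+\operatorname{def}(w).$$
Since $y\le\deg r\le d-1$ and $u\le T$, we have $2\le u\le d-3$. In particular $y\ge4$.

Put $x=\frac{y+1}{y(y+1+t)}$, and define a unit flow from $w$ to $r$ as follows.

- Send $x$ from $w$ to each of its $y$ neighbours in $\Gamma(r)$.
- Send $xy/(y+1)$ from $w$ to each of its $t$ other neighbours. Each of these divides its flow equally among $y$ of its own neighbours in $\Gamma(r)$. This is possible by the choice of $w$.
- Each vertex of $\Gamma(r)$ sends everything it receives to $r$.

The edges not incident with $r$ contribute energy $x^2y\big(1+t/(y+1)\big)=x$. Each edge at $r$ carries at most $x+tx/(y+1)=1/y$, so these edges contribute at most $1/y$. By Thomson's principle,
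$$\frac1C\le x+\frac1y\le\frac2y\Big(1-\frac t{2N}\Big).$$
All $j_i$ equal $1$ in the first step, so its gain is exactly $h(u)+2\Delta_1+\log(2C/y)$. By (5) and (6),
$$X(G)\ge(D-2)\eta+h(u)-h(2)+\frac t{2N}.\tag{9}$$

Recall that $h(u)-h(2)\ge-\eta/2$ and $1/(2N)>\eta$. So the right side of (9) is positive if $D\ge3$, or if $D=2$ and $t\ge1$.

If $D=1$, then $t=u-1$. The right side is at least $1/(2N)-\eta>0$ when $u=2$, and at least $1/N-3\eta/2>0$ when $u\ge3$.

If $D=2$ and $t=0$, then $u=2$ and the right side is zero. Here $T>2$, since $T=2$ would give $n=N$ and $G=K^-$. Hence a later step has positive gain, and $X(G)>0$.

**Case 2: $T\ge d-2$ and $d\ge6$.**

Whenever some unseen vertex has at least four seen neighbours, jump to it. Otherwise take a greedy step. Every such jump has $1\le u\le d-3$.

If a large step occurs, it gains at least $M>(d-D)\eta$. For $d=6$ this uses the fact that $D$ is even. So assume that every step has $u\le d-3$. Then at least two steps have positive defect. Each of them has $h(u)>h(2)/2$. For $u=1$ this is strict concavity, and for $u\ge2$ it follows from (7) and $h(2)>\eta$.

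*Suppose that a jump occurs.* Then $\sum g>2\Delta_1+h(2)=(d-2)\eta$, which settles $D\ge2$.

If $D=1$, then $d$ and $n$ are odd. Thus $d\ge7$ and $T$ is even, so $T\ge d-1$. If at least three steps have positive defect, then $\sum h(u)>\frac32h(2)$. If exactly two do, then both have $u\ge2$, and $\sum h(u)\ge2h(2)-\eta$. Since $h(2)>2\eta$, either alternative gives $\sum h(u)>h(2)+\eta$. By (6), $\sum g>(d-1)\eta$.

*Suppose that no jump occurs.* Let $Z$ be the last nonempty set of unseen vertices, and let $s=|Z|$. The next step has defect at least $s$, so $s\le d-3$. Each vertex of $Z$ has at most three seen neighbours, and hence has deficiency at least $d-2-s$. The root has at least this deficiency too. Therefore
$$d-1\ge D\ge(s+1)(d-2-s).$$
For $1\le s\le d-4$, the right side is at least $2(d-3)\ge d$. So $s=d-3$ and $D\ge d-2$.

Every vertex of $Z$ is deficient and initially unseen, so $T\ge2(d-3)$. By (7) and Lemma 7,
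$$\sum g\ge2h(d-3)>2\eta\ge(d-D)\eta.$$

**Case 3: $T\ge3$ and $d=5$.**

Here $T=n-6+D$ is even, so $T\ge4$. Whenever some unseen vertex has at least three seen neighbours, jump to it. Otherwise take a greedy step. Every such jump has $1\le u\le3$. Numerically,
$$h(1),h(2)>0.04,\qquad 2\Delta_1>0.167,\qquad h(3)+2\Delta_1>0.142,\qquad \eta<0.0692.$$

Call jumps and large steps *rich*. A rich step gains more than $0.142$. A step with $u=4$ gains more than $0.36$, by Lemma 8. Any non-rich step of positive defect has $u\le2$ and gains more than $0.04$. In particular, any set of steps with total defect at least three gains more than $0.08$.

We use the following observation.

(∗) *If at some time there are unseen vertices, all of degree at least four, then a rich step occurs later.*

Indeed, otherwise the last nonempty set of unseen vertices has size at most two. Each of its vertices has at least three seen neighbours, so the rule prescribes a jump, a contradiction.

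If $D=4$, then $\sum g>0.08>\eta$. If $D=3$, then (∗) gives $\sum g>0.142>2\eta$. Three possibilities remain.

*(a) $D=2$ and $T\ge6$.* By (∗) there is a rich step. Either it has $u=4$, or the other steps have total defect at least three. In both cases $\sum g>0.222>3\eta$.

*(b) $D=1$ and $T\ge6$.* Then $n\ge11$. We claim that either some edge lies in at most one triangle, or some two nonadjacent vertices have at least three common neighbours.

Suppose not, and let $x$ be the vertex of degree four. The graph induced on $\Gamma(x)$ has minimum degree at least two. Two nonadjacent vertices in it would have three common neighbours, counting $x$. So $\Gamma(x)\cup\{x\}$ induces $K_5$. A vertex $v\in\Gamma(x)$ has exactly one neighbour $w$ outside this clique. The edge $vw$ lies in two triangles, so $w$ and $x$ have three common neighbours. This contradiction proves the claim.

Take a pair of vertices supplied by the claim. Make one the root, expose the other first, and then follow the rule above. The first step is rich. After it, at most ten vertices are exposed or seen, so (∗) supplies a second rich step. Thus $\sum g>0.284>4\eta$.

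*(c) $D\le2$ and $T=4$.* Then $(n,D,\mu)$ is $(8,2,12)$ or $(9,1,14)$, and we bound $\tau$ directly. Let $L$ be the Laplacian of $G$, and let $1,x_2,\dots,x_n$ be the eigenvalues of $I-L/6$. Taking traces gives
$$\sum_{i\ge2}x_i=\frac23,\qquad \sum_{i\ge2}x_i^2\le\frac{6n+D+D^2}{36}-1<\Big(\frac34\Big)^2.$$
Hence $\sum_{i\ge2}|x_i|^p\le(3/4)^p$ for every $p\ge2$, and
$$\sum_{i\ge2}\log(1-x_i)\ge-\frac23-\sum_{p\ge2}\frac{(3/4)^p}{p}=\frac1{12}-\log4.$$
The matrix-tree theorem gives $\tau(G)>6^{n-1}/(4n)$. This is $8748$ for $n=8$ and $46656$ for $n=9$. Since $\gamma^{12}<8300$ and $\gamma^{14}<37100$, we have $X(G)>0$. ∎

**Proof of Theorem 4.** We use induction on the number of edges. A proper connected subgraph of a connected graph of maximum degree at most $d$ is never $d$-regular. Since $X$ is additive over blocks and vanishes on $K_2$ and $K^-$, it suffices to prove $X(G)>0$ when $G\ne K^-$ is 2-connected with at least three vertices.

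If $G$ is irreducible, this is Proposition 9. Otherwise some set $F$ violates irreducibility, and by induction
$$X(G)>X(G-F)+|F|\log(\lambda/\gamma)>0.\qquad∎$$

**Proof of Theorem 1.** Let $e$ be an edge on a cycle of $G$. Then $\mu(G-e)=(d-2)n/2$, so Theorem 4 gives $\tau(G-e)\ge c_d^n$. By (2), $\tau(G-e)\le\frac{d-1}{d+1}\tau(G)$. ∎

## 5. The order of magnitude and the extremal graph

We now prove Theorem 2. Implied constants depend only on $d$.

### Constructions

Suppose $G$ is a ring of disjoint connected graphs $H_1,\dots,H_p$, each joined to the next by one edge. Let $R_i$ be the resistance in $H_i$ between its two attachment vertices, which may coincide. Deleting and then restoring one joining edge gives
$$\tau(G)=\prod_i\tau(H_i)\cdot\sum_i(1+R_i).\tag{10}$$
For $K^-$ we have $R_i=2/(d-1)$. So the necklace on $n$ vertices has exactly $nc_d^n/(d-1)$ spanning trees.

For other large $n$, replace one copy of $K^-$ by a connected $d$-regular graph of suitable order less than $2N$, with a non-bridge edge removed. This gives $t_d(n)=O(nc_d^n)$.

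For odd $d$, use a chain of such pieces instead of a ring. Close each end with the complement of $K_{1,2}\cup\frac{d-1}2K_2$, which has one vertex of degree $d-1$ and all others of degree $d$. All joining edges are bridges, so $t_d(n)=O(c_d^n)$. With Theorem 1, this settles odd $d$.

### A lower bound for bridgeless graphs

By (8) and Proposition 9, there is $\delta\in(0,\log(\lambda/\gamma))$ such that $X(B)\ge\delta|V(B)|$ for every irreducible graph $B\ne K^-$ that is not $d$-regular.

Let $G$ be bridgeless. We claim that
$$X(G)\ge\log n-O(1).\tag{11}$$
If $G$ is irreducible and $d$-regular, then (8) gives the stronger bound $X(G)\ge\delta_0n-O(1)$.

Otherwise, as long as some block with at least three vertices is not irreducible, delete from it a set $F$ violating irreducibility. After $q\ge0$ deletions we obtain a connected spanning subgraph $G'$. Each block of $G'$ is an edge or is irreducible, and none is $d$-regular. Let $s$ be the sum of the orders of the blocks other than $K_2$ and $K^-$. Then $X(G')\ge\delta s$.

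Each deletion decreases $X$ by at least $\delta$. Suppose the $i$th deletion creates $\ell_i\ge1$ new bridges. Each of them separates the ends of one of the edges just deleted. Restoring one of those edges therefore multiplies $\tau$ by at least $\ell_i/2$. So this deletion decreases $X$ by at least $\log(\ell_i/2)-2\log\gamma$. Let $\ell$ be the largest $\ell_i$, with $\ell=1$ if no bridge is created. Then
$$X(G)\ge\log\ell+\delta(q+s)-O(1).$$

The graph $G'$ has at most $q\ell$ bridges. By the degree bound, any other block meeting a $K^-$ block is a bridge. So there are at most $2q\ell+1$ blocks equal to $K^-$, and $n=O(\ell(q+s+1))$. Hence
$$X(G)\ge\log n+\delta(q+s)-\log(q+s+1)-O(1).\tag{12}$$
This proves (11).

For even $d$, every connected $d$-regular graph is bridgeless, and it satisfies $\tau(G)=\gamma c_d^ne^{X(G)}$. Thus $t_d(n)=\Theta(nc_d^n)$.

### Uniqueness

Let $d$ be even and let $n$ be a large multiple of $N$. Suppose $G$ is connected and $d$-regular, with $\tau(G)\le nc_d^n/(d-1)$. Then $X(G)\le\log n$. By (8), $G$ is not irreducible, and by (12), $q+s=O(1)$.

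Contract the 2-edge-connected components of $G'$ to obtain a tree. Each component has bounded order, so the tree has $\Omega(n)$ nodes. All but $O(1)$ components are single vertices or copies of $K^-$ that meet no deleted edge. These have degree $d$ or $2$ in the tree, respectively. The tree therefore has $O(1)$ leaves, and its nodes of degree at least three have total degree $O(1)$. It follows that $G$ contains a chain of $\Omega(n)$ copies of $K^-$, each joined to the next by one edge.

Delete one joining edge $e$ of this chain. The other joining edges of the chain become bridges. Since $G$ is bridgeless, every bridge of $G-e$ separates the ends of $e$. Thus $G$ is a ring of bridgeless graphs $H_1,\dots,H_p$ with $p=\Omega(n)$.

Each $H_i$ has total deficiency two, so $\mu(H_i)=(d-2)|V(H_i)|/2$. By (10),
$$\tau(G)=c_d^n\exp\Big(\sum_iX(H_i)\Big)\sum_i(1+R_i).\tag{13}$$
The last sum is at least $p=\Omega(n)$, so $\sum_iX(H_i)=O(1)$. Each $X(H_i)$ is nonnegative by Theorem 4. Hence, by (11), each $H_i$ has bounded order.

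There are thus finitely many possibilities for $H_i$. By the equality case of Theorem 4, those other than $K^-$ satisfy $X(H_i)\ge\delta_1$ for some $\delta_1=\delta_1(d)>0$. So only $O(1)$ of the $H_i$ differ from $K^-$, and
$$\sum_i(1+R_i)=\frac n{d-1}+O(1).$$
If any $H_i$ differs from $K^-$, then (13) gives
$$\tau(G)\ge e^{\delta_1}c_d^n\Big(\frac n{d-1}-O(1)\Big)>\frac{n}{d-1}\,c_d^n$$
for large $n$, a contradiction. Hence $G$ is the necklace. This completes the proof of Theorem 2. ∎
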